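\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathcal{E}}
\begin{document}

\title{Field spectrum without a second brane:\\ singularities and sharp thresholds in any codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the bulk spectrum of a flat brane world can be discrete without a second brane. The number $n$ of extra dimensions is arbitrary and no symmetry is imposed on them. We assume a bounded warp factor and the null energy condition away from the brane. If the bulk is noncompact and nonsingular, the Kaluza--Klein masses fill the whole half line. A discrete tower or a gapped continuum requires a curvature singularity at finite proper distance. When the warp factor varies boundedly on light fronts, we find a necessary and sufficient condition for discreteness. When it decays at a rate $\kappa$, the continuum starts between the two values $\frac{\kappa}{2}\big[D-2\pm\sqrt{(D-2)(n-1)}\,\big]$, where $D$ is the spacetime dimension. The lower value is optimal for all $n$, and the upper one for $n\neq2$.
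\end{abstract}

\section{Introduction}

Fields in anti de Sitter (AdS) space have long been known to have discrete frequencies with respect to global time \cite{AIS}. The AdS/CFT correspondence \cite{Malda} and the Randall Sundrum models \cite{RS1,RS2} drew attention to the Poincar\'e slicing, where the relevant spectrum is that of the masses seen from a flat brane. Two branes give a discrete tower. With one brane, a continuum starting at zero was found in \cite{RS2}. Boschi-Filho and Braga \cite{BB} argued that the spectrum stays discrete even then, because the compactified space needs a second coordinate chart. We will see that this argument fails. The question behind it remains: which geometries have a discrete spectrum without a second brane?

In five dimensions much is known. Gapless, gapped and discrete spectra all occur, and they have been classified for prescribed asymptotic forms of the warp factor \cite{GKN,CGQ}. For a general one dimensional weight there is the integral criterion of Kac and Krein \cite{KK}. Herrera-Aguilar et al.\ \cite{HA} showed that, when gravity is localized, a positive limit of the graviton Schr\"odinger potential makes the Ricci scalar diverge. It has been suggested that such singularities might be resolved in higher dimensions \cite{BC}.

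With more extra dimensions there is in general no ordinary differential equation to analyze. Gauy and Bernardini \cite{GB} found a model with a mass gap and a regular Ricci scalar. They conjectured that gaps are still tied to singularities, detected by other invariants. De Luca, De Ponti, Mondino and Tomasiello \cite{DDMT} recognized the energy condition as a curvature bound with negative effective dimension, and derived lower bounds on masses. Their upper bounds \cite{DDMT0} involve the supremum of the gradient of the warping.

Here we treat any codimension, with no symmetry and no gradient bound. Theorem 1 proves the conjectured link between gaps and singularities under the null energy condition, and an example shows that it fails without that condition. Theorem 2 gives the criterion for discreteness. Theorems 3 and 4 locate the threshold of the continuum.

Several tools come from spectral geometry. The spectrum is known to be $[0,\infty)$ under nonnegative Ricci curvature \cite{Wang}, and under nonnegative Bakry--\'Emery curvature with a sublinear weight \cite{Silv}. For a weight of linear growth, the bottom of the spectrum was estimated in \cite{MW}. These curvature hypotheses are stronger than the energy condition. We use the $L^1$--$L^\infty$ form of Weyl's criterion due to Charalambous and Lu \cite{CL}, and volume arguments of Brooks \cite{Brooks}, Cheng \cite{Cheng} and Calabi and Yau \cite{Yau}. The affine parameter of light rays is the reparametrized distance of Wylie and Yeroshkin \cite{WY}. The main new step is the estimate of section 4.2, which turns decay of the volume into a bound on proper length.

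Section 2 describes the spaces and their light rays. Section 3 examines the role of charts in a simple example. Section 4 relates the spectrum to singularities, and section 5 deals with discreteness and thresholds. We return to the Randall Sundrum scenario in section 6 and conclude in section 7.

\section{Warped spaces and light rays}

Consider a spacetime of dimension $D=d+n$, with $d\ge2$ and $n\ge1$, and metric
\begin{equation}\label{metric}
ds^2=a^2\big(\eta_{\mu\nu}dx^\mu dx^\nu+\bar g\big),\qquad a=e^A .
\end{equation}
The smooth function $A$ and metric $\bar g$ live on a connected $n$-manifold $X$ with nonempty compact boundary $\Sigma$. This boundary is the brane, or a surface enclosing a compact core about which nothing is assumed. Lengths and balls refer to $\bar g$, except for \emph{proper} lengths, which refer to $g=a^2\bar g$. We write $r$ for the distance to $\Sigma$ and set
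\begin{equation}
p=d-1,\qquad q=D-2,\qquad c_\pm=q\pm\sqrt{q(n-1)}>0 .
\end{equation}
Our standing assumptions are the following.
\begin{itemize}
\item[(i)] There is no second brane: $(X,\bar g)$ is noncompact and complete as a metric space. This is the analogue of the infinite range of the Poincar\'e coordinate $z$.
\item[(ii)] The warp factor is bounded. We choose units in which $a\le1$.
\item[(iii)] The null energy condition $R_{MN}k^Mk^N\ge0$ holds over $X$. For the metric (\ref{metric}) it reads
\begin{equation}\label{nec}
\overline{\rm Ric}-q\,\big(\bar\nabla^2A-dA\otimes dA\big)\ge0 .
\end{equation}
\end{itemize}

The squared masses of Kaluza--Klein gravitons, and of the modes of a massless bulk scalar, form the spectrum of the operator \cite{CEHS}
\begin{equation}
L=-a^{-q}\,\bar\nabla\cdot(a^q\bar\nabla\,\cdot\,)\quad\text{on }L^2(\mu),\qquad d\mu=a^q\,d{\rm vol}_{\bar g}.
\end{equation}
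We define $L$ by the form $\E(\psi)=\int|\bar\nabla\psi|^2d\mu$, with the Neumann condition on $\Sigma$. Let $m_c^2$ be the bottom of its essential spectrum. Then $m_c$ is the threshold of the continuum, and the spectrum is discrete exactly when $m_c=\infty$. The essential spectrum does not depend on the core or on the choice of Neumann or Dirichlet condition, and \cite{Persson}
\begin{equation}\label{persson}
m_c^2=\lim_{R\to\infty}\ \inf_\psi\ \E(\psi)/\|\psi\|^2 ,
\end{equation}
where $\psi$ runs over Lipschitz functions with compact support in $r>R$. By completeness, compact support may be replaced by finiteness of $\|\psi\|$ and $\E(\psi)$. A bulk scalar mass $M$ adds $M^2a^2$ to $L$. This leaves the essential spectrum unchanged if $a\to0$ at infinity.

A unit speed geodesic of $\bar g$ with parameter $t$ lifts to a light ray with $x^0=t$ and affine parameter $d\lambda=a^2dt$. Take a congruence of such geodesics, normal to a hypersurface or passing through a point, in a range free of focal points. The density $h$ of $\mu$ along it is the area element of the light front. Put
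\[
\theta=\frac{d\ln h}{d\lambda},\qquad \alpha=\frac{dA}{d\lambda},\qquad \Theta=\frac{\dot h}{h}=a^2\theta ,
\]
where a dot means $d/dt$. The front expands at the rate $\alpha$ in each of the $p$ spatial directions of the brane. The other $n-1$ rates add up to $\theta-p\alpha$. Raychaudhuri's equation and (iii) therefore give
\begin{equation}\label{ray}
\frac{d\theta}{d\lambda}\le-Q(\theta,\alpha),\qquad Q(u,v)=p\,v^2+\frac{(u-pv)^2}{n-1}.
\end{equation}
For $n=1$ we have $\theta=p\alpha$, and the last term is omitted. Since $Q(\theta,\alpha)\ge\theta^2/q$, the function $h^{1/q}$ is concave in $\lambda$. For $n\ge2$ the constants $c_\pm$ enter through the identity
\begin{equation}\label{factor}
Q(u,v)-2uv=\frac{(u-c_-v)(u-c_+v)}{n-1}.
\end{equation}

We call \emph{outgoing rays} the geodesics normal to $\Sigma$, each followed up to its cut point. On them $t=r$, and they cover $X$ up to a null set. Thus $d\mu=h\,dt\,d\sigma$, where $d\sigma$ is a finite measure on $\Sigma$, $h(0)=1$, and we set $h=0$ beyond the cut point. Since $\Sigma$ is compact, $\theta(0)\le q/\lambda_0$ for some $\lambda_0>0$. Then (\ref{ray}) gives
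\begin{equation}\label{growth}
\theta\le\frac{q}{\lambda+\lambda_0},\qquad h\le(1+\lambda/\lambda_0)^q .
\end{equation}
As $\lambda\le t$, the volume grows at most polynomially in $r$.

We will also use a Hardy inequality. Suppose that $\Theta\le-b<0$ on all outgoing rays for $t\ge R$. For real $\psi$ with compact support in $r>R$, we have on each ray
\[
b\int\psi^2h\,dt\le-\int\psi^2\dot h\,dt\le2\int\psi\dot\psi\,h\,dt ,
\]
because the boundary term at the cut point is nonpositive. The Cauchy--Schwarz inequality and (\ref{persson}) then show that
\begin{equation}\label{hardy}
\Theta\le-b\ \text{ on all outgoing rays for } t\ge R\quad\Longrightarrow\quad m_c\ge b/2 .
\end{equation}

\section{Charts and the point at infinity}

It helps to look first at pure AdS space of unit radius, with $a=1/z$ and $z\ge1$. Here $L$ is unitarily equivalent to $-\partial_z^2+p(p+2)/4z^2$, whose essential spectrum is $[0,\infty)$. In the coordinate $u=1/z$, which has finite range,
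\[
\E(\psi)=\int_0^1u^{p+2}|\partial_u\psi|^2du,\qquad \|\psi\|^2=\int_0^1u^{p-2}|\psi|^2du .
\]
This is the same operator. Adding the point $u=0$ does not give a regular Sturm--Liouville problem, since the coefficients degenerate there.

If two charts meet at $z=R$, the operator $L$ requires $\psi$ and $\partial_z\psi$ to match at that point. The discrete basis of \cite{BB} comes from imposing a boundary condition at $z=R$ instead. That defines a different operator, whose levels depend on $R$, and it amounts to inserting a second brane.

Discreteness with an infinite range of $z$ is nevertheless possible. The warp factor $a=e^{-z^2}$, $z\ge0$, satisfies (i)--(iii) and gives the oscillator potential $p^2z^2-p$. This space ends in a singularity at the finite proper distance $\int a\,dz$. We now show that such a singularity is unavoidable.

\section{Field spectrum and singularities}

Let $\beta$ be the supremum of the numbers $b>0$ with $\int e^{br}d\mu<\infty$, and set $\beta=0$ if there are none.

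\begin{theorem}
Assume (i)--(iii).
\begin{itemize}
\item[(a)] If $\beta=0$, the essential spectrum of $L$ is $[0,\infty)$.
\item[(b)] One always has $m_c\le\beta/2$.
\item[(c)] For $0<b<\beta$ there is a unit speed geodesic $\gamma:[0,\infty)\to X$, with $t+1\le r(\gamma(t))\le t+3$, such that
\begin{equation}\label{tail}
\int_t^\infty a(\gamma(s))\,ds\le C\,e^{-bt/c_+}.
\end{equation}
The invariant $R_{MNPQ}R^{MNPQ}$ is unbounded along $\gamma$.
\end{itemize}
Hence either the masses fill $[0,\infty)$, or the bulk has a curvature singularity at finite proper distance.
\end{theorem}

\subsection{Slow decay of the volume}

We start with (a). Write $v_j=\mu(j\le r\le j+1)$. For every $\epsilon>0$ there are integers $R\ge1$ and $R'>R+1$ such that
\begin{equation}\label{shell}
E:=v_{R-1}+v_R+v_{R'}\le\epsilon N,\qquad N:=\mu(R+1\le r\le R').
\end{equation}
If $\mu(X)=\infty$, take $R=1$. Then $N\to\infty$ with $R'$, and polynomial growth forbids $v_{R'}\ge\epsilon N/2$ for all large $R'$. If $\mu(X)<\infty$, some $R$ satisfies $v_{R-1}+v_R<\frac\epsilon2\,\mu(r\ge R+1)$, since otherwise the volume would decay exponentially and $\beta$ would be positive. It then suffices to take $R'$ large.

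Fix $k>0$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[R+1,R']$ and to $0$ outside $[R,R'+1]$, with $\chi'$ and $\chi''$ bounded by an absolute constant. Put
\[
\psi=\chi(r)e^{ikr},\qquad \phi=(L+1)^{-1}\psi-(1+k^2)(L+1)^{-2}\psi .
\]
Then $\|\psi\|^2\ge N$. The operator $(L+1)^{-1}$ is a contraction in the supremum norm, so $|\phi|\le2+k^2$. By elliptic regularity $\phi$ is $C^1$ in the interior. The spectral theorem gives
\[
I:=\big\|(L-k^2)(L+1)^{-1}\psi\big\|^2=\E(\phi,\psi)-k^2\langle\phi,\psi\rangle .
\]
Since $\psi$ depends only on $r$, we can integrate by parts along each outgoing ray:
\begin{equation}\label{I}
I\le(2+k^2)\int_\Sigma d\sigma\Big[\int|\ddot\psi+k^2\psi|\,h\,dt+\int w\,|dh|\Big],\qquad w=|\chi'|+k\chi .
\end{equation}
The measure $dh$ includes the downward jump at the cut point. With $\dot h_+=\max(\dot h,0)$ we have
\[
\int w\,|dh|=2\int w\,\dot h_+\,dt+\int\dot w\,h\,dt .
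\]
Both $\ddot\psi+k^2\psi$ and $\dot w$ are bounded and supported in the two layers where $\chi$ varies. They contribute at most $C_kE$ to (\ref{I}).

It remains to estimate $\dot h_+$. Choose $R_0\in[R-1,R]$ with $\int h(R_0)\,d\sigma\le v_{R-1}$, and fix $\lambda_1>0$. On the part of a ray where $\lambda\ge\lambda_1$, eq.~(\ref{growth}) and (ii) give $\dot h\le qh/\lambda_1$. On the part where $\lambda<\lambda_1$ we have $h\le h_1:=(1+\lambda_1/\lambda_0)^q$. Because $\theta$ is nonincreasing, $h$ can rise only on an initial segment of the ray. If it is still rising after $R_0$, then $h(R_0)\ge1$. So its total rise after $R_0$, on the part $\lambda<\lambda_1$, is at most $h_1h(R_0)$. Altogether
\[
I\le C_k\Big[(1+h_1)E+\frac{N+E}{\lambda_1}\Big].
\]
Taking first $\lambda_1$ large and then $\epsilon$ small in (\ref{shell}) makes $I/\|\psi\|^2$ arbitrarily small. Thus every $k^2>0$ belongs to the spectrum. A half line has no isolated points, so (a) follows.

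For (b) we may assume $\beta>0$, so that $\mu(X)<\infty$. We follow Brooks. Let $0<b<b_1<m_c$, and take $R$ so large that $\E(\psi)\ge b_1^2\|\psi\|^2$ for $\psi$ vanishing on $r\le R$. Apply this to $\psi=\zeta(r)e^{b\min(r,T)}$, where $\zeta$ rises from $0$ to $1$ on $[R,R+1]$. We get $b_1^2\|\psi\|^2\le C+b^2\|\psi\|^2$, with $C$ independent of $T$. Letting $T\to\infty$ gives $\int e^{2br}d\mu<\infty$, so $2b\le\beta$.

\subsection{Exponential decay of the volume}

We turn to (c). By (i) there is an outgoing ray $\gamma_0$ with no cut point. Let $B$ be the ball of radius $1$ about $\gamma_0(2)$, and let $P=\gamma_0(T)$ for a large integer $T$. All constants below are independent of $T$.

A point $x\in B$ lies at a distance between $T-3$ and $T-1$ from $P$. By the triangle inequality, a shortest path $\gamma_x$ from $x$ to $P$ obeys
\[
t+1\le r(\gamma_x(t))\le t+3 .
\]
It therefore avoids $\Sigma$ and is a geodesic. We discard the null set of $x$ in the cut locus of $P$. Let $h_x$ be the density of the congruence converging to $P$, normalized by $h_x(0)=1$.

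In polar coordinates about $P$, the map $x\mapsto\gamma_x(j)$ is a shift of the radius. It is injective and multiplies $\mu$ by $h_x(j)$. For $b<b_1<\beta$ and integers $0\le j\le T-4$ this gives
\[
\int_Bh_x(j)\,d\mu(x)\le\mu(r\ge j)\le Ce^{-b_1j}.
\]
Multiplying by $e^{bj}$ and summing over $j$, we find a point $x$ for which
\[
h_x(j)\le C_1e^{-bj}\qquad(0\le j\le T-4).
\]
From now on we work along this geodesic and drop the label $x$. Fix an integer $j_0\ge1$ with $C_1e^{-bj_0}\le2^{-q}$.

Let $\tau(t)$ be the affine length remaining up to $P$. The function $h^{1/q}$ is positive and concave in $\lambda$ before $P$, so
\begin{equation}\label{conc}
\tau\theta\ge-q,\qquad h(t)^{1/q}\ge\tau(t)/\tau(0).
\end{equation}
At $t=j_0$ the second inequality gives $\tau(0)\le2\lambda(j_0)\le2j_0$. Concavity also shows that $h$ has its maximum at some $t_*\in[0,j_0)$ and is nonincreasing afterwards, with $h(t_*)\ge1$ and $\theta(t_*)\le0$. For $j_0\le t\le T-4$ define
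\[
W=\ln\frac{h(t_*)}{h(t)},\qquad Y=\ln\frac{a(t_*)}{a(t)},\qquad Z=\ln\frac{\tau(t_*)}{\tau(t)}>0 .
\]
We then have
\begin{equation}\label{WYZ}
W\ge bt-C,\qquad a(t)\le e^{-Y},\qquad \tau(t)\le2j_0\,e^{-Z}.
\end{equation}

Multiply (\ref{ray}) by $\tau$ and integrate from $t_*$ to $t$. Integration by parts and (\ref{conc}) give
\[
\int\tau\,Q(\theta,\alpha)\,d\lambda\le W-\tau\theta\big|_t+\tau\theta\big|_{t_*}\le W+q .
\]
Here $\int\theta\,d\lambda=-W$, $\int\alpha\,d\lambda=-Y$ and $\int d\lambda/\tau=Z$. The Cauchy--Schwarz inequality, applied to each square in $Q$, yields
\begin{equation}\label{key}
Q(W,Y)\le Z\,(W+q).
\end{equation}

Put $u=\max(Y,Z/2)>0$. We claim that
\begin{equation}\label{claim}
W\le c_+u+q .
\end{equation}
For $n=1$ this is clear, since $W=pY$ and $c_+=p$. For $n\ge2$ we may suppose $W>c_+u$. The function $Q(W,v)$ decreases in $v$ for $v<W/q$, and $Y\le u<W/q$. Hence (\ref{key}) gives $Q(W,u)\le2u(W+q)$. By (\ref{factor}) this means
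\[
(W-c_-u)(W-c_+u)\le2q(n-1)\,u .
\]
The first factor exceeds $(c_+-c_-)u=2u\sqrt{q(n-1)}$. The second is therefore at most $\sqrt{q(n-1)}\le q$, which proves (\ref{claim}).

Combining (\ref{WYZ}) and (\ref{claim}), we obtain
\[
\min\big(a(t),\sqrt{\tau(t)}\,\big)\le\epsilon_j:=Ce^{-bj/c_+}\qquad(j\le t\le j+1)
\]
for $j_0\le j\le T-5$. On the part of $[j,j+1]$ where $\tau\le\epsilon_j^2$ we have $\int a^2dt\le\epsilon_j^2$, and so $\int a\,dt\le\epsilon_j$. On the rest, $a\le\epsilon_j$. Thus
\[
\int_j^{j+1}a\,dt\le2\epsilon_j .
\]
As $T\to\infty$, a subsequence of the chosen geodesics converges to a geodesic $\gamma$ obeying the same bounds. Summing over $j$ gives (\ref{tail}).

The curve $\gamma$ has finite proper length $\int a\,dt$ and an infinite range of $t$. So $A$ is unbounded below on it, and the proper gradient $|\nabla A|_g$ must be unbounded too. For the warped product (\ref{metric}),
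\[
R_{MNPQ}R^{MNPQ}=|{\rm Riem}_g|_g^2+4d\,\frac{|\nabla^2a|_g^2}{a^2}+2d(d-1)\,|\nabla A|_g^4 ,
\]
with all derivatives taken in the metric $g$. Every term is nonnegative, and the last one is unbounded along $\gamma$. This completes the proof of Theorem 1.

\subsection{Nonsingular spaces}

Suppose that (ii) and (iii) hold and that the proper metric $g$ is complete. Then $\bar g\ge g$ is complete as well. If $X$ is compact, the spectrum is discrete. If not, Theorem 1 shows that it is $[0,\infty)$. A gapped continuum therefore has no nonsingular realization under (ii) and (iii), however many dimensions are added.

Both hypotheses are needed. The hyperbolic cusp $\bar g=dr^2+e^{-2r}g_{T^{n-1}}$, with $a=1$ and $n\ge2$, violates only (iii). It has finite volume and $m_c=(n-1)/2$. The space $n=1$, $a=e^{\kappa r}$, with $\kappa>0$, violates only (ii) and has $m_c=p\kappa/2$. Both are complete and have bounded curvature.

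\section{Discrete spectra and thresholds}

\subsection{A criterion for discreteness}

The oscillation of $A$ on a set is its supremum minus its infimum there. Let $\Omega(\ell)$ be the lower limit, as $R\to\infty$, of the oscillation of $A$ on the shell $R-\ell\le r\le R$.

\begin{theorem}
Assume (i)--(iii), and let $\ell>0$.
\begin{itemize}
\item[(a)] If the oscillation of $A$ is at most $\omega$ on balls of radius $\ell$ arbitrarily far from $\Sigma$, then $m_c\le C(D,\omega)/\ell$.
\item[(b)] If the oscillation of $A$ is at least $\ln4$ on every sufficiently distant segment of length $\ell$ of an outgoing ray, then $m_c\ge p/(8\ell)$.
\item[(c)] Suppose that the oscillation of $A$ on the fronts $r=R$ is bounded uniformly in $R$. Then the spectrum is discrete if and only if $\Omega(\ell)=\infty$ for every $\ell>0$. Also, $m_c=0$ if and only if $\Omega$ is a bounded function.
\end{itemize}
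\end{theorem}

For (a), take the congruence issuing from the center of such a ball $B_\ell$. Concavity of $h^{1/q}$ gives $\theta\le q/\lambda$. Hence $\Theta\le K/t$, with $K=qe^{2\omega}$. So $h/t^K$ is nonincreasing, and $\mu(B_\ell)\le2^{K+1}\mu(B_{\ell/2})$. If $\rho$ is the distance from the center, the function $\psi=\max(\ell-\rho,0)$ has $\E(\psi)/\|\psi\|^2\le2^{K+3}/\ell^2$. Now use (\ref{persson}).

For (b), keep only the first term of $Q$ in (\ref{ray}). It gives
\[
\dot\theta\le-p\,\Big(\frac{d}{dt}\frac1a\Big)^2 .
\]
For large $t$ there is $s\in[t-\ell,t)$ with $|A(t)-A(s)|\ge\ln2$. Then $|1/a(t)-1/a(s)|\ge1/(2a(t))$, and the Cauchy--Schwarz inequality yields
\[
\theta(t)\le\theta(t-\ell)-\frac{p}{4\ell\,a(t)^2}.
\]
Since $a\le1$ and $\theta\le q/\lambda_0$, the expansion becomes negative within a time that is the same for all rays. After a further time $\ell$ we have $\Theta\le-p/(4\ell)$, and (\ref{hardy}) applies.

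For (c), let $\omega_0$ bound the oscillation on the fronts. A shell of width $\ell$ contains a ball of radius $\ell/2$. So $\Omega(\ell)<\infty$ implies, by (a), that $m_c\le2C(D,\Omega(\ell)+1)/\ell$. A ray crossing the shell meets every front in it. So $\Omega(\ell)>2\omega_0+\ln4$ implies, by (b), that $m_c\ge p/(8\ell)$. These two implications give both equivalences.

The extra hypothesis in (c) holds whenever $A$ is a function of $r$ up to a bounded term. It does not restrict the shape of the fronts.

\subsection{The threshold of the continuum}

We measure the decay of the warp factor by two rates,
\[
\kappa_+=\limsup_{r\to\infty}\,\frac{-A}{r},\qquad \kappa_-=\liminf_{t\to\infty}\ \inf_{\text{outgoing rays}}\,(-\dot A).
\]

\begin{theorem}
Under (i)--(iii),
\begin{equation}\label{window}
\tfrac12\,c_-\,\kappa_-\ \le\ m_c\ \le\ \tfrac12\,c_+\,\kappa_+ .
\end{equation}
The lower bound is attained for every $n$, and the upper bound for every $n\neq2$.
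\end{theorem}

For the upper bound we may assume $\beta>0$ and $\kappa_+<\infty$. Along the geodesic of Theorem 1(c) we have $a\ge e^{-(\kappa_++\epsilon)t}$ for any $\epsilon>0$ and all large $t$. Comparison with (\ref{tail}) gives $\beta\le c_+\kappa_+$, and Theorem 1(b) finishes the argument.

For the lower bound let $0<\kappa<\kappa_-$, so that $\dot A\le-\kappa$ for $t\ge R$. If $n=1$, then $\Theta=p\dot A\le-c_-\kappa$. If $n\ge2$, eqs.~(\ref{ray}) and (\ref{factor}) give
\[
\dot\Theta\le2\dot A\,\Theta-Q(\Theta,\dot A)=-\frac{(\Theta-c_-\dot A)(\Theta-c_+\dot A)}{n-1}.
\]
Both factors are at least $u=\Theta+c_-\kappa$. Hence $\dot u\le-u^2/(n-1)$ wherever $u>0$. This implies $u\le(n-1)/(t-R)$ on every ray. In both cases (\ref{hardy}) gives $m_c\ge c_-\kappa/2$.

To see that the bounds are attained, take $\kappa>0$ and
\[
A=-\kappa r,\qquad \bar g=dr^2+e^{2\eta r}g_S ,
\]
with $S$ compact. Then $\kappa_\pm=\kappa$ and $\Theta=-b$, where $b=q\kappa-(n-1)\eta$. If $b>0$, eq.~(\ref{hardy}) and the value $\beta=b$ show that $m_c=b/2$. This settles $n=1$, where $S$ is a point. For $n\ge2$, the radial and tangential parts of (\ref{nec}) are
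\[
(n-1)\eta^2\le q\kappa^2,\qquad {\rm Ric}_S+\eta\,b\,e^{2\eta r}g_S\ge0 .
\]
The first says precisely that $c_-\kappa\le b\le c_+\kappa$. For $\eta\ge0$ the second holds on a flat torus. For $\eta<0$ and $n\ge3$ it holds on a small round sphere. So for $n\ge3$ every value in (\ref{window}) occurs. For $n=2$ these examples cover the range from $c_-\kappa/2$ to $q\kappa/2$.

Suppose now that $-\dot A$ tends uniformly to a limit $\kappa$. If $\kappa=0$, then $\beta=0$ and the spectrum is $[0,\infty)$. If $0<\kappa<\infty$, there is a continuum above a positive threshold. If $\kappa=\infty$, the spectrum is discrete. The three classes known from five dimensional soft walls \cite{CGQ} thus persist in every codimension. For a four dimensional brane in ten dimensions, the exact range of the threshold is
\[
(4-\sqrt{10})\,\kappa\le m_c\le(4+\sqrt{10})\,\kappa .
\]

\section{The Randall Sundrum scenario}

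With one extra dimension, a single rate controls the threshold from both sides. Let $X=[0,\infty)$, with conformal coordinate $z$ and proper coordinate $dy=a\,dz$. Condition (iii) says that $f=1/a$ is convex. Put
\[
H=\frac{f'}{f}=-\frac{da}{dy},\qquad \kappa=\liminf_{z\to\infty}H .
\]
Then $\Theta=-pH$. Since $f\ge1$ is convex, $\kappa\ge0$. Let $\nu=d/2-1$, and let $j_\nu$ be the first positive zero of the Bessel function $J_\nu$.

\begin{theorem}
For $n=1$, under (i)--(iii),
\begin{equation}
\tfrac12(d-1)\,\kappa\ \le\ m_c\ \le\ j_\nu\,\kappa ,
\end{equation}
and neither constant can be improved. In particular, the spectrum is discrete if and only if $|da/dy|\to\infty$.
\end{theorem}

The lower bound is (\ref{hardy}), and $a=e^{-\kappa z}$ attains it. For the upper bound we may assume $\mu(X)<\infty$, since otherwise $m_c=0$ by Theorem 1. Let $K>\kappa$, choose an arbitrarily distant $z_0$ with $H(z_0)\le K$, and put $s=z-z_0+1/K$. For $0<s<1/K$, convexity gives
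\[
f'(z)\le Kf(z_0),\qquad f(z)\ge Ks\,f(z_0),
\]
so that $H\le1/s$. The function
\begin{equation}\label{bessel}
u(s)=s^{\nu+1}J_{\nu+1}(ks)
\end{equation}
satisfies $u''-(p/s)u'+k^2u=0$ and $u'=ks^{\nu+1}J_\nu(ks)$. For $k=j_\nu K$ it increases on $[0,1/K]$, from $u(0)=0$ to a point where $u'=0$. Extend it by constants on both sides to a function $\psi$. Integration by parts gives
\[
\E(\psi)=\int_0^{1/K}\big[k^2u^2+p\,(H-1/s)\,uu'\big]\,a^p\,ds\le k^2\|\psi\|^2 .
\]
By (\ref{persson}), $m_c\le j_\nu K$.

The constant $j_\nu$ is approached by an infinite chain of AdS slices. Fix $\kappa>0$ and a small $\delta>0$. Let $H$ be periodic, and equal to $1/s$ on a period $\delta\le s<1/\kappa$. Then $f$ is piecewise linear and convex, and $\inf H=\kappa$.

Fix $0<k<j_\nu\kappa$, take $u$ from (\ref{bessel}), and let $F_0>0$ be the value of $u'/u$ at $s=1/\kappa$. Let $v\propto s^{\nu+1}Y_{\nu+1}(ks)$ be the second solution, normalized by $v(0)=1$. It has $v'(0)=0$. Set
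\[
u_\delta=u+c\,v,\qquad c=\frac{u'-F_0u/2}{F_0v/2-v'}\bigg|_{s=\delta}.
\]
The number $c$ is positive for small $\delta$ and tends to zero with $\delta$. So for small $\delta$ we have $u_\delta>0$ on $[\delta,1/\kappa]$. Moreover $F=u_\delta'/u_\delta$ equals $F_0/2$ at $s=\delta$ and exceeds $F_0/2$ at $s=1/\kappa$.

Extend $F$ periodically. It obeys $F'+\Theta F+F^2=-k^2$ within each period and jumps downward between periods. For real $\psi$ with compact support in $z>0$ it follows that
\[
0\le\int(\psi'-F\psi)^2a^p\,dz\le\E(\psi)-k^2\|\psi\|^2 .
\]
Thus $m_c\ge k$. Convolving $f$ with a narrow positive kernel makes the space smooth and preserves convexity. It changes $f$ by a factor uniformly close to $1$, and so changes $m_c$ arbitrarily little. The same is true of $\inf H$. This proves Theorem 4.

In this chain $\kappa_+\to\infty$ as $\delta\to0$, while $m_c\le j_\nu\kappa$. The lower bound in (\ref{window}) therefore cannot be stated in terms of the averaged rate.

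For $d=4$, Theorem 4 reads $\frac32\kappa\le m_c\le j_1\kappa$, with $j_1\simeq3.83$. The two constants are those of the linear dilaton continuum and of the first massive graviton in the two brane model. The one brane Randall Sundrum model has $\kappa=0$.

\section{Concluding Remarks}

Discreteness without a second brane, proposed in \cite{BB}, is decided by the warp factor and not by the choice of charts. Under (i)--(iii) it never occurs in a nonsingular bulk, in any codimension. It does occur when the warp factor changes by a fixed factor over arbitrarily short distant segments of every outgoing light ray. If the warp factor varies boundedly on the fronts, this condition is also necessary. In that case the space ends in a singularity, and by (\ref{tail}) some light rays approach it faster than any exponential of the brane time.

Our results have three limits. They describe the spectrum as a set, and do not decide whether the continuum is absolutely continuous. For a warp factor with unbounded oscillation on the fronts, Theorem 2 gives a necessary condition and a sufficient one that need not coincide. Finally, we do not know the best upper constant in (\ref{window}) for $n=2$, where we expect the tangential part of the energy condition to lower it.

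\end{document}
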